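\documentclass[a4paper, oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\brk}[1]{\langle#1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{On the number of iso-edge domains and of Voronoi graphs of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

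\begin{abstract}
The iso-edge domains, or C-types, of Ryshkov and Baranovskii classify Euclidean lattices by the shortest vectors in their classes modulo two, and hence by the facet vectors of their Voronoi cells. The primitive ones have been enumerated up to dimension six. We determine the growth of their number: in dimension $n$ there are $2^{n^3/2+O(n^2\log n)}$ inequivalent primitive iso-edge domains. The same formula holds for the domains of each smaller dimension, and for the isomorphism classes of adjacency graphs of lattice Voronoi tilings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The iso-edge domains}
Let $Q$ be a positive definite quadratic form in $n$ variables. For a non-zero class $c\in\Z^n/2\Z^n$, let $\Min_c(Q)$ be the set of vectors of $c$ at which $Q$ is smallest. Voronoi~\cite{voronoi} showed that $v\in c$ defines a facet of the Voronoi cell of $(\Z^n,Q)$ exactly when $\Min_c(Q)=\{\pm v\}$. The convex cone
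\[
\sigma(Q):=\{Q' \text{ positive definite}\mid \Min_c(Q')=\Min_c(Q)\text{ for all }c\neq0\}
\]
is called the \textit{iso-edge domain}, or the \textit{C-type}, of $Q$. Its dimension is at most $N:=n(n+1)/2$. It is said to be \textit{primitive} if its dimension is $N$, which means that the Voronoi cell has the largest possible number $2(2^n-1)$ of facets.

Ryshkov and Baranovskii~\cite{rb} introduced these cones to solve the lattice covering problem in dimension five. They are also the domains of linearity of the vonorms of Conway and Sloane~\cite{cs}, that is, of the tropical theta constants. Dutour Sikiri\'c and Kummer~\cite{dk} proved that they define a projective toroidal compactification of the moduli space of principally polarized abelian varieties.

We write $f_k(n)$ for the number of $GL_n(\Z)$-classes of $k$-dimensional iso-edge domains.

\begin{ex}
Let $n=2$. The diagonal forms make up a domain of dimension $2$, with rectangular Voronoi cells. A form which is not equivalent to a diagonal one has a hexagonal cell, and the domains of all such forms are equivalent. Thus $(f_1(2),f_2(2),f_3(2))=(0,1,1)$.
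\end{ex}

The primitive domains have been classified in the following cases.

\begin{thm}[Ryshkov--Baranovskii~\cite{rb}, Dutour Sikiri\'c--van Woerden~\cite{dw}]
For $n=2,3,4,5,6$, the number $f_N(n)$ equals $1$, $1$, $3$, $76$, $55\,083\,357$, respectively.
\end{thm}

How fast does this sequence grow? The corresponding question for perfect forms has been studied by Bacher~\cite{bacher}, van Woerden~\cite{woerden} and Moshchevitin~\cite{mosh}. In particular, the number of perfect forms is at most $e^{O(n^2\log n)}$ by \cite{woerden}. For the iso-edge domains we have found no estimate of the growth in the literature. In this paper we determine it, including the leading constant of the logarithm.

\subsection{Main result}
The \textit{Voronoi graph} of a lattice has the cells of the Voronoi tiling as its vertices, two cells being adjacent if they share a facet (cf.~\cite{dmmv}). Let $g(n)$ be the number of isomorphism classes of abstract graphs obtained from $n$-dimensional lattices in this way.

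\begin{thm}[cf.~Theorem \ref{thm main} and Corollary \ref{cor main}]
As $n\to\infty$, we have
\[
f_k(n)=2^{\,n^3/2+O(n^2\log n)}
\]
uniformly for $1\le k\le n(n+1)/2$. The same formula holds for $g(n)$.
\end{thm}

So even the one-dimensional domains, which are determined by their minimal vectors up to scaling, far outnumber the perfect forms. The lower bound comes from the following description of a typical domain.

\begin{thm}[cf.~Theorem \ref{thm size}]
With probability tending to one, the facet vectors of a Haar-random lattice are unchanged by every traceless perturbation of the Euclidean form of norm less than $n^{-8}2^{-n}$, and are changed by every such perturbation of norm greater than $10n^{12}2^{-n}$.
\end{thm}

\begin{rmk}
We obtain $f_k(n)^{1/N}$ up to a power of $n$. We do not determine that power, or equivalently the term of order $n^2\log n$ in $\log f_k(n)$.
\end{rmk}

Section \ref{sec main} contains the precise statements and the proofs. For the upper bound, we label each domain by a single integral point of the dual cone, of determinant at most $2^{n^2+O(n\log n)}$. Discreteness in the dual cone is also what underlies van Woerden's bound for perfect forms. For the lower bound, we unfold integrals over the space of lattices to show that a random lattice is close to walls facing in all directions, and we compare the volume of its domain with Minkowski's volume of the whole quotient. The second moment method used here goes back to Rogers~\cite{rogers} and Schmidt~\cite{schmidt}. Two examples are worked out in Section \ref{sec example}.

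\section{Main Theorem}\label{sec main}

\paragraph{Convention}
\begin{itemize}
\item Asymptotic notation refers to $n\to\infty$, and implied constants are absolute. In this section $n$ is assumed to be sufficiently large.
\item Quadratic forms are identified with real symmetric matrices, and $Q[v]:=\tp{v}Qv$. The space of these matrices has dimension $N$, inner product $\brk{A,B}=\tr(AB)$ and norm $\|A\|=\brk{A,A}^{1/2}$.
\item $\cP$ is the cone of positive definite matrices, on which $\Gamma:=GL_n(\Z)$ acts by $Q\mapsto\tp{\gamma}Q\gamma$. The space of traceless symmetric matrices is denoted by $V$, and $d:=\dim V=N-1$.
\item On $\R^n$ we use the dot product $a\cdot b$ and the length $|a|$. The ball of radius $r$ about the origin is $B_r$.
\item $\E$ and the word ``probability'' refer to the invariant probability measure on the space $SL_n(\R)/SL_n(\Z)$ of lattices $L\subset\R^n$ of covolume one.
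\end{itemize}

\subsection{Domains and their slices}

We call $Q\in\cP$ \textit{generic} if every $\Min_c(Q)$ consists of a single pair $\pm v$. The domain of a generic form is open. The other forms lie in the countably many hyperplanes $Q[v]=Q[v']$ with $v'\ne\pm v$. Hence $\sigma(Q)$ is primitive if and only if $Q$ is generic. Put
\[
\overline\sigma(Q):=\{Q'\in\cP\mid \Min_c(Q)\subset\Min_c(Q')\text{ for all }c\ne0\}.
\]
This set is a union of iso-edge domains.

\begin{dfn}
For a lattice $L=g\Z^n$ with $g\in GL_n(\R)$, set
\[
K(L):=\{A\in V\mid \tp{g}(I+A)g\in\overline\sigma(\tp{g}g)\}.
\]
We say that $L$ is generic if $\tp{g}g$ is generic.
\end{dfn}

In other words, $A\in K(L)$ means that $I+A$ is positive definite and that
\begin{align}\label{eqn slice}
(I+A)[u]\le(I+A)[u']
\end{align}
whenever $u\in L\setminus 2L$ is a shortest vector of $u+2L$ and $u'\in u+2L$. Every ray of $\cP$ meets $\tp{g}(I+V)g$ exactly once, so $K(L)$ parametrizes the rays of $\overline\sigma(\tp{g}g)$.

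\begin{lem}\label{lem faces}
Suppose that $L=g\Z^n$ is generic and that $\|A\|\le1/4$ for all $A\in K(L)$. Then $\overline\sigma(\tp{g}g)$ contains an iso-edge domain of each dimension $k=1,\dots,N$.
\end{lem}

\begin{proof}
If $\|A\|\le1/2$ and $|u'|>2|u|$, then \eqref{eqn slice} holds strictly. The finitely many remaining inequalities define a polyhedron $K'\subset V$, whose intersection with the ball $\|A\|\le 1/2$ is $K(L)$. Since $K'$ is convex and contains $0$, the assumption forces $K'=K(L)$. Thus $K(L)$ is a polytope, and it has dimension $N-1$ because $L$ is generic.

Two of its points give the same sets $\Min_c$ if and only if they turn the same inequalities \eqref{eqn slice} into equalities. Therefore the domains in $\overline\sigma(\tp{g}g)$ correspond to the cones over the relative interiors of the faces of $K(L)$. These faces have all dimensions from $0$ to $N-1$.
\end{proof}

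\subsection{Statement of the main theorem}

\begin{thm}\label{thm main}
For all sufficiently large $n$ and all $1\le k\le N$, we have
\[
\bigl(n^{-11}2^n\bigr)^N\le f_k(n)\le\sum_{j=1}^Nf_j(n)\le\bigl(n^{6}2^n\bigr)^N.
\]
\end{thm}

\begin{thm}\label{thm size}
With probability $1-o(1)$, the lattice $L$ is generic and
\[
\{A\in V\mid\|A\|\le n^{-8}2^{-n}\}\subset K(L)\subset\{A\in V\mid\|A\|\le10n^{12}2^{-n}\}.
\]
\end{thm}

\begin{cor}\label{cor main}
Let $n$ be sufficiently large.
\begin{enumerate}
\item We have $(n^{-11}2^n)^N\le g(n)\le(n^62^n)^N$.
\item For every $k$, the proportion of the classes of $k$-dimensional domains which contain an integral matrix of determinant at most $2^{n^2}n^{-14n}$ is at most $(4/n)^N$.
\end{enumerate}
\end{cor}

The proofs are completed in Section \ref{sec proof}. They rest on Proposition \ref{prop label} for the upper bound and on Proposition \ref{prop walls} for the lower bound.

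\subsection{Integral matrices attached to a domain}

For a family $\mathbf v=(v_c)_{c\ne0}$ with $v_c\in c$, and for $Q\in\cP$, set
\[
Y(\mathbf v):=\sum_{c\ne0}v_c\,\tp{v_c},\qquad \Theta(Q):=\sum_{c\ne0}\min_{v\in c}Q[v].
\]
Thus $\Theta$ is the sum of the vonorms (cf.~\cite{cs}, \cite{dk}). We have
\begin{align}\label{eqn support}
\brk{Q,Y(\mathbf v)}\ge\Theta(Q),
\end{align}
with equality if and only if $v_c\in\Min_c(Q)$ for all $c$. For $\sigma=\sigma(Q)$, let $\cY(\sigma)$ be the finite set of matrices $Y(\mathbf v)$ for which equality holds. It lies in an affine hyperplane, so its affine span is spanned by at most $N$ of its elements.

\begin{dfn}
A \textit{label} of $\sigma$ is a sum $Y_1+\cdots+Y_N$ of elements of $\cY(\sigma)$, not necessarily distinct, which have the same affine span as $\cY(\sigma)$.
\end{dfn}

\begin{prop}\label{prop label}
\begin{enumerate}
\item Two iso-edge domains with $\Gamma$-equivalent labels are $\Gamma$-equivalent.
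\item Every label is a positive definite integral matrix of determinant at most $(n^32^n)^n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $Y$ is a label of $\sigma(Q)$, then $\gamma^{-1}Y\,\tp{\gamma}^{-1}$ is a label of $\sigma(\tp{\gamma}Q\gamma)$. So it is enough to show that two domains $\sigma(Q)$ and $\sigma(Q')$ with a common label $Y$ coincide.

As $Y$ is a label of $\sigma(Q')$, we have $\brk{Q',Y}=N\Theta(Q')$. Now write $Y=Y_1+\cdots+Y_N$ as a label of $\sigma(Q)$. By \eqref{eqn support}, each $\brk{Q',Y_i}$ is at least $\Theta(Q')$, so each equals $\Theta(Q')$. The function $\brk{Q',-}$ then takes the value $\Theta(Q')$ on the affine span of the $Y_i$, and hence on all of $\cY(\sigma(Q))$. The case of equality in \eqref{eqn support} gives $\Min_c(Q)\subset\Min_c(Q')$ for all $c$. The opposite inclusion follows by symmetry.

(2) The vectors $v_c$ span $\Z^n/2\Z^n$, and hence $\R^n$, so a label is positive definite. The Voronoi cell
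\[
\{x\in\R^n\mid Q[x]\le Q[x+z]\text{ for all }z\in\Z^n\}
\]
is a convex body of volume one, and it contains $\pm v/2$ for every $v\in\Min_c(Q)$. Given $n$ such vectors $v_1,\dots,v_n$, the convex hull of the points $\pm v_i/2$ has volume $|\det(v_1,\dots,v_n)|/n!$. Therefore $|\det(v_1,\dots,v_n)|\le n!$.

A label $Y$ is a sum of $s=N(2^n-1)$ matrices $v\,\tp{v}$ with $v$ of this kind. By the Cauchy--Binet formula,
\[
\det Y\le\binom sn(n!)^2\le s^n\,n!\le(n^32^n)^n.\qedhere
\]
\end{proof}

\begin{lem}\label{lem count}
For $1\le X\le4^n$, there are at most $(4n^2X)^N$ classes of positive definite integral matrices of determinant at most $X^n$.
\end{lem}

\begin{proof}
By \cite[Theorem 2.3]{lls}, a Korkin--Zolotarev reduced representative $Y=(y_{ij})$ satisfies
\[
\prod_{i=1}^ny_{ii}\le\gamma_n^n\prod_{i=1}^n\frac{i+3}{4}\cdot\det Y,
\]
where $\gamma_n\le n$ is Hermite's constant. Hence $\prod_iy_{ii}\le T:=(n^2X)^n$. There are at most $T(1+\log T)^{n-1}$ such diagonals. Given the diagonal, each $y_{ij}$ with $i<j$ has at most $3\sqrt{y_{ii}y_{jj}}$ possible values. This leaves at most $3^NT^{(n-1)/2}$ matrices for each diagonal. The claim follows since $T^{(n+1)/2}=(n^2X)^N$ and $(1+\log T)^{n-1}=e^{O(n\log n)}$.
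\end{proof}

\subsection{The walls near a random lattice}

A tuple of vectors of $L$ is called \textit{primitive} if it can be extended to a basis of $L$. We use the following unfolding formula.

\begin{prop}[Siegel~\cite{siegel}, Rogers~\cite{rogers}, Schmidt~\cite{schmidt}]\label{prop siegel}
Let $1\le j\le n-1$, and let $\varphi$ be an integrable Borel function on $(\R^n)^j$. Then
\[
\E\sum_{\substack{x\in L^j\\ \text{linearly independent}}}\varphi(x)=\int\varphi,\qquad
\E\sum_{\substack{x\in L^j\\ \text{primitive}}}\varphi(x)=\frac{1}{\zeta(n)\zeta(n-1)\cdots\zeta(n-j+1)}\int\varphi.
\]
\end{prop}

We need it only for $j\le4$, where the product of zeta values is $1+O(2^{-n})$.

For $a,b\in L$, the vectors $a-b$ and $a+b$ are congruent modulo $2L$, and they have the same length when $a\cdot b=0$. So nearly orthogonal pairs give nearby walls, provided that $a-b$ is shortest in its class. Set
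\[
\kappa:=n^{-3},\qquad\varepsilon:=n^{10}2^{-n},
\]
define $R$ by $\vol(B_R)=\kappa2^n$, and put
\begin{align*}
\Omega^*&:=\{(a,b)\in(\R^n)^2\mid |a|^2+|b|^2\le R^2,\ 0<a\cdot b\le\varepsilon|a||b|\},\\
\Omega&:=\{(a,b)\in\Omega^*\mid |a|,|b|\ge0.65R\},\qquad M:=\vol(\Omega).
\end{align*}
Let $\cW=\cW(L)$ be the set of primitive pairs of $L$ which lie in $\Omega$.

\begin{lem}\label{lem omega}
\begin{enumerate}
\item We have $M\sim\vol(\Omega^*)\sim n^5/2$.
\item For $(a,b)\in\Omega$ and $x,y\in\R$, we have $|xa+yb|\ge0.6R\sqrt{x^2+y^2}$.
\item The expected number of $(a,b)\in\cW$ for which $a-b$ is not a shortest vector of $a-b+2L$ is at most $\kappa M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ball of radius $R$ in $\R^{2n}$ has volume
\[
\frac{((n/2)!)^2}{n!}\vol(B_R)^2\sim\sqrt{\pi n/2}\;\kappa^22^n.
\]
For a uniform point $(a,b)$ of this ball, the angle between $a$ and $b$ is independent of $(|a|,|b|)$. The condition on the angle has probability asymptotic to $\varepsilon\sqrt{n/(2\pi)}$. Both $|a|/R$ and $|b|/R$ tend to $1/\sqrt2>0.65$ in probability. Hence both volumes are asymptotic to $\kappa^22^n\varepsilon n/2=n^5/2$.

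(2) This follows from $|xa+yb|^2\ge(1-\varepsilon)(x^2|a|^2+y^2|b|^2)$.

(3) Put $u=a-b$, so that $|u|\le R$ and $|u|<|a+b|$. Suppose that $z\in L$ and $|u+2z|<|u|$. If $z$ were in the span of $a$ and $b$, then by primitivity $u+2z=xa+yb$ with odd integers $x,y$. The case $|x|=|y|=1$ is impossible. In the other cases $x^2+y^2\ge10$, and (2) gives $|u+2z|>R$. So $a,b,z$ are linearly independent. For fixed $(a,b)$, the set of $z\in\R^n$ with $|u+2z|<|u|$ has volume at most $2^{-n}\vol(B_R)=\kappa$. Now apply Proposition \ref{prop siegel} with $j=3$.
\end{proof}

Next we bound the linear dependences between two pairs.

\begin{lem}\label{lem dependent}
Let $Z_r$ be the number of elements $((a,b),(a',b'))$ of $\cW\times\cW$ whose four vectors span a space of dimension $r$. Then $\E Z_2\le4M$ and $\E Z_3=o(1)$.
\end{lem}

\begin{proof}
If $r=2$, then $a',b'\in\Z a+\Z b$. The definition of $\Omega$ gives $|a'|,|b'|\le0.76R<0.6\sqrt2R$. Hence $a',b'\in\{\pm a,\pm b\}$ by Lemma \ref{lem omega} (2). Since $a'\cdot b'>0$, the pair $(a',b')$ is $\pm(a,b)$ or $\pm(b,a)$. Thus $\E Z_2\le4\,\E\#\cW\le4M$.

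We turn to $r=3$. For each primitive $\xi=(x,y)\in\Z^2$, choose $(x',y')\in\Z^2$ with $xy'-yx'=1$, and set
\[
T_\xi(a,b):=(xa+yb,\ x'a+y'b),\qquad h_\xi(p):=\vol\{q\in\R^n\mid(p,q)\in T_\xi\Omega\}.
\]
The map $T_\xi$ preserves $L^2$ and Lebesgue measure, so $\int h_\xi=M$.

Consider an element counted by $Z_3$. Its two planes meet in a line, which intersects $L$ in $\Z p$ for some $p\ne0$. Both pairs are primitive, so there are primitive $\xi,\xi'\in\Z^2$ with $T_\xi(a,b)=(p,q)$ and $T_{\xi'}(a',b')=(p,q')$. The vectors $p,q,q'$ are linearly independent, and together with $\xi,\xi'$ they determine the element. By Proposition \ref{prop siegel} and the Cauchy--Schwarz inequality,
\begin{align}\label{eqn z3}
\E Z_3\le\sum_{\xi,\xi'}\int h_\xi h_{\xi'}\le\Bigl(\sum_\xi\sqrt{M\sup h_\xi}\Bigr)^2.
\end{align}

Define $h_\xi^*\ge h_\xi$ in the same way from $\Omega^*$. This function is radial, because $\Omega^*$ is invariant under $O(n)$. Moreover $t\Omega^*\subset\Omega^*$ for $0<t\le1$, so $h^*_\xi(tp)\ge t^nh^*_\xi(p)$. Therefore
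\[
\vol(\Omega^*)\ge h_\xi^*(p)\int_{|p'|\le|p|}\Bigl(\frac{|p'|}{|p|}\Bigr)^ndp'=\frac12h_\xi^*(p)\vol(B_{|p|}).
\]
By Lemma \ref{lem omega} (2), $h_\xi(p)$ vanishes unless $|p|\ge0.6R|\xi|$, in which case $\vol(B_{|p|})\ge\kappa(1.2|\xi|)^n$. Since $\vol(\Omega^*)\le2M$, we get $\sup h_\xi\le4M\kappa^{-1}(1.2|\xi|)^{-n}$. Substituting this in \eqref{eqn z3} gives
\[
\E Z_3\le\frac{4M^2}{\kappa\cdot1.2^n}\Bigl(\sum_{\xi\in\Z^2\setminus\{0\}}|\xi|^{-n/2}\Bigr)^2=o(1),
\]
as the last sum is bounded for $n\ge6$.
\end{proof}

For $(a,b)\in\Omega$, let $W(a,b)\in V$ be the traceless part of $(a\,\tp{b}+b\,\tp{a})/(2|a||b|)$. If $\theta$ is the angle between $a$ and $b$, then
\begin{align}\label{eqn normal}
\|W(a,b)\|^2=\frac{1+\cos^2\theta}{2}-\frac{\cos^2\theta}{n}\ge\frac12,\qquad
\brk{A,W(a,b)}=\frac{\tp{a}Ab}{|a||b|}\quad(A\in V).
\end{align}
Put $w(a,b):=W(a,b)/\|W(a,b)\|$. The following proposition says that these unit normals surround the origin.

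\begin{prop}\label{prop walls}
With probability $1-O(1/n)$, the following holds. For every $A\in V$ with $\|A\|=1$, there is a pair $(a,b)\in\cW$ such that $a-b$ is a shortest vector of $a-b+2L$ and
\[
\brk{A,w(a,b)}\le-\frac1{5d}.
\]
\end{prop}

\begin{proof}
Consider the function $\Psi:=(w,\,w\otimes w)$ from $\Omega$ to the Euclidean space $V\oplus(V\otimes V)$. It satisfies $\|\Psi\|^2=2$. The map $w$ is $O(n)$-equivariant, and $V$ is a non-trivial irreducible representation of $O(n)$. Identifying $V\otimes V$ with the endomorphisms of $V$, we therefore have
\[
S_0:=\int_\Omega\Psi=\Bigl(0,\ \frac Md\,\mathrm{id}_V\Bigr).
\]
Set $S:=\sum_{(a,b)\in\cW}\Psi(a,b)$. By Proposition \ref{prop siegel}, $\E S=(1+O(2^{-n}))S_0$.

We expand $\|S\|^2$ as a sum over $\cW\times\cW$. The sum of $\brk{\Psi(a,b),\Psi(a',b')}$ over \textit{all} linearly independent quadruples of $L$ in $\Omega\times\Omega$ has mean $\|S_0\|^2$. Such a quadruple can fail to lie in $\cW\times\cW$ only if it is not primitive. By Proposition \ref{prop siegel}, the expected number of these exceptions is $O(2^{-n}M^2)=o(1)$. The linearly dependent quadruples contribute at most $2(Z_2+Z_3)$. So Lemma \ref{lem dependent} gives $\E\|S\|^2\le\|S_0\|^2+8M+o(1)$, and hence
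\[
\E\|S-S_0\|^2\le8M+o(1).
\]

Call $(a,b)\in\cW$ bad if $a-b$ is not shortest in its class. Both $d^2/M$ and $d\kappa$ are $O(1/n)$. By Markov's inequality and Lemma \ref{lem omega} (3), with probability $1-O(1/n)$ we have
\begin{align}\label{eqn event}
\|S-S_0\|\le\frac M{100d},\qquad\#\{\text{bad pairs}\}\le\frac M{100d}.
\end{align}

Assume \eqref{eqn event}. Taking the trace of the second component of $S$ shows that $\#\cW\le2M$. Given a unit vector $A\in V$, write $t=\brk{A,w(a,b)}\in[-1,1]$. Pairing $S$ with $(A,0)$ and with $(0,A\otimes A)$, we obtain
\[
\sum_{\cW}t\le\frac{0.01M}d,\qquad\sum_{\cW}t^2\ge\frac{0.99M}d.
\]
Each bad pair contributes at most $2$ to $\sum(t^2-t)$, so the other pairs contribute at least $0.96M/d$. One of them therefore has $t^2-t\ge0.48/d$. But $t^2-t\le0$ on $[0,1]$, and $t^2-t\le2|t|$ on $[-1,0]$. Thus this pair has $t\le-0.24/d$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec proof}

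We need two more known results. For a Borel cone $U\subset\cP$, put
\[
m(U):=\vol\{Q\in U\mid\det Q\le1\}.
\]
This measure on the rays of $\cP$ is invariant under $Q\mapsto\tp{g}Qg$ for all $g\in GL_n(\R)$. Modulo $\Gamma$, it is proportional to the distribution of the ray of $\tp{g}g$ for a random lattice $g\Z^n$.

\begin{prop}\label{prop known}
\begin{enumerate}
\item \textup{(Minkowski~\cite{minkowski})} The cone $\mathcal F$ of Minkowski reduced forms is a fundamental domain for the action of $\Gamma$ on $\cP$, and
\[
m(\mathcal F)=2^{n(n-1)/4}\,\frac2{n+1}\prod_{j=2}^n\pi^{-j/2}\,(j/2-1)!\;\zeta(j).
\]
In particular, $m(\mathcal F)=n^{N/2}e^{O(N)}$.
\item \textup{(Ordentlich--Regev--Weiss~\cite[Theorem 1.2]{orw})} With probability $1-o(1)$, the covering radius $r$ of $L$ satisfies $\vol(B_r)\le n^3$.
\end{enumerate}
\end{prop}

The power of $2$ in (1) comes from our choice of inner product. Part (2) is used only for the first inclusion of Theorem \ref{thm size}, on which the counting results do not depend.

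\begin{proof}[Proof of Theorem \ref{thm size}]
Almost every lattice is generic. Suppose that $L$ satisfies the conclusion of Proposition \ref{prop walls}, and let $0\ne A\in K(L)$. Take the pair $(a,b)$ given by that proposition for $A/\|A\|$. The vector $a-b$ is primitive, so it is not in $2L$. Applying \eqref{eqn slice} with $u=a-b$ and $u'=a+b$, we get $\tp{a}(I+A)b\ge0$. By \eqref{eqn normal},
\[
-2\varepsilon\le\brk{A,w(a,b)}\le-\frac{\|A\|}{5d}.
\]
Hence $\|A\|\le10d\varepsilon\le10n^{12}2^{-n}$, which is the second inclusion.

For the first inclusion, put $\eta:=n^{-8}2^{-n}$. Suppose that \eqref{eqn slice} fails for some $u$, $u'=u+2z$ and $A$ with $\|A\|\le\eta$. Then $u'\ne\pm u$ and
\begin{align}\label{eqn tie}
|u|^2\le|u+2z|^2\le(1+3\eta)|u|^2.
\end{align}
Being shortest in a non-zero class, $u$ is primitive, so $u$ and $z$ are linearly independent. Moreover $u/2$ lies in the Voronoi cell of $L$. On the event of Proposition \ref{prop known} (2), we thus have $\vol(B_{|u|})\le2^nn^3$. By Proposition \ref{prop siegel}, the expected number of independent pairs $(u,z)$ satisfying this bound and \eqref{eqn tie} is at most
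\[
2^nn^3\cdot n^3\bigl((1+3\eta)^{n/2}-1\bigr)=O(1/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Proposition \ref{prop label} and Lemma \ref{lem count} with $X=n^32^n$, the total number of classes is at most $(4n^52^n)^N$. This gives the upper bound.

For the lower bound, put $\rho:=10n^{12}2^{-n}$. Let $\mathcal G\subset\cP$ be the cone of forms $\tp{g}g$ for which $g\Z^n$ is generic and $K(g\Z^n)$ lies in the ball of radius $\rho$. It is $\Gamma$-invariant, and Theorem \ref{thm size} gives
\begin{align}\label{eqn half}
m(\mathcal G\cap\mathcal F)\ge m(\mathcal F)/2.
\end{align}
Fix $k$. Choose one domain in each class of dimension $k$, and a form $Q_j=\tp{g_j}g_j$ in it, for $1\le j\le f_k(n)$. Let $U$ be the cone over $\{I+A\mid A\in V,\ \|A\|\le2\rho\}$.

We claim that every element of $\mathcal G$ is equivalent to an element of some $\tp{g_j}Ug_j$. By Lemma \ref{lem faces}, it is equivalent to a form $Q=\tp{g}g$ with $Q_j\in\overline\sigma(Q)$ for some $j$. So $Q_j$ is proportional to $\tp{g}(I+A)g$ with $A\in V$ and $\|A\|\le\rho$. It follows that $\tp{g_j}^{-1}Qg_j^{-1}$ is proportional to an orthogonal conjugate of $(I+A)^{-1}$. The matrix $(I+A)^{-1}$ has trace at least $n$, and its traceless part has norm at most $2\rho$. Hence it lies in $U$, as do its orthogonal conjugates. This proves the claim, and we conclude that
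\begin{align}\label{eqn cover}
m(\mathcal G\cap\mathcal F)\le f_k(n)\,m(U).
\end{align}

The hyperplane $I+V$ is at distance $\sqrt n$ from the origin. The unit ball of $V$ has volume at most $(2\pi e/d)^{d/2}\le(6/n)^d$. Integrating first along rays, we find
\[
m(U)=\frac{\sqrt n}N\int_{\|A\|\le2\rho}\frac{dA}{\det(I+A)^{N/n}}\le2^N\Bigl(\frac{12\rho}n\Bigr)^{N-1}=e^{O(N)}\bigl(n^{11}2^{-n}\bigr)^N.
\]
Together with \eqref{eqn half}, \eqref{eqn cover} and Proposition \ref{prop known} (1), this gives
\[
f_k(n)\ge n^{N/2}e^{-O(N)}\bigl(n^{-11}2^n\bigr)^N\ge\bigl(n^{-11}2^n\bigr)^N
\]
for large $n$, uniformly in $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
(1) The Voronoi graph of $(\Z^n,Q)$ is the Cayley graph of $\Z^n$ with respect to the facet vectors, which form a finite symmetric generating set. This set depends only on $\sigma(Q)$, so $g(n)\le\sum_jf_j(n)$.

Conversely, every isomorphism between two connected Cayley graphs of finite valency on $\Z^n$ is an affine map. This is proved in \cite{mmv} for all torsion-free nilpotent groups. So if two generic forms have isomorphic Voronoi graphs, then their sets of facet vectors are $\Gamma$-equivalent. For a generic form this set is the union of the sets $\Min_c$, and hence it determines the domain. Thus $g(n)\ge f_N(n)$, and Theorem \ref{thm main} applies.

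(2) A form lies in only one domain. By Lemma \ref{lem count} with $X=n^{-14}2^n$, at most $(4n^{-12}2^n)^N$ classes of domains contain such a matrix. Divide by the lower bound of Theorem \ref{thm main}.
\end{proof}

\section{Examples}\label{sec example}

We compute the labels of Proposition \ref{prop label} in two cases.

\subsection{The case $n=2$}
Here $N=3$. For $Q[x]=x_1^2-x_1x_2+x_2^2$, the three sets $\Min_c(Q)$ are $\{\pm e_1\}$, $\{\pm e_2\}$ and $\{\pm(e_1+e_2)\}$. Hence $\cY(\sigma(Q))$ has a single element, and the label is
\[
3\begin{pmatrix}2&1\\1&2\end{pmatrix},\quad\text{of determinant }27.
\]
For a diagonal form, the third set also contains $\pm(e_1-e_2)$. Then $\cY(\sigma)$ has two elements, and the labels are
\[
2\begin{pmatrix}2&\pm1\\ \pm1&2\end{pmatrix}+\begin{pmatrix}2&\mp1\\ \mp1&2\end{pmatrix}=\begin{pmatrix}6&\pm1\\ \pm1&6\end{pmatrix},\quad\text{of determinant }35.
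\]

\subsection{Voronoi's principal domain}
Consider the forms
\[
Q[x]=\sum_{i}p_i\,x_i^2+\sum_{i<j}p_{ij}(x_i-x_j)^2,\qquad p_i,\ p_{ij}>0.
\]
In each non-zero class modulo $2$, the vector with entries in $\{0,1\}$ minimizes all the squares at once, and only its negative does the same. So these forms are generic and lie in a single domain $\sigma$. The unique element of $\cY(\sigma)$ is
\[
\sum_{v\in\{0,1\}^n}v\,\tp{v}=2^{n-2}(I+J),
\]
where all entries of $J$ are $1$. The label of $\sigma$ therefore has determinant $(n+1)N^n2^{n(n-2)}$. This shows that the factor $2^{n^2}$ in Proposition \ref{prop label} (2) cannot be lowered. The domain $\sigma$ is far from typical: the $N$ coefficients of $Q$ can be multiplied by arbitrary positive numbers without changing a facet vector, in contrast with Theorem \ref{thm size}.

\end{document}
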